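\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\L{{\mathcal L}}

\begin{document}

\title[The Tits alternative for $PD(3)$ groups]{A simpler proof of the Tits alternative for almost coherent $PD(3)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boileau and Boyer showed that an almost coherent $PD(3)$ group satisfies the Tits alternative unless it is virtually properly locally cyclic. We give a proof which does without the odd order theorem, the structure theorems for residually finite groups of finite rank, and the Kapovich-Kleiner core theorem.
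\end{abstract}

\section{Introduction}

The fundamental group of a closed aspherical $3$-manifold satisfies Poincar\'e duality, and it is an open problem whether every group with this duality comes from a manifold. One way to test the question is to derive known properties of $3$-manifold groups from duality alone. This paper concerns the existence of free subgroups.

A {\it $PD(3)$ group} is a group $G$ of type $FP$ with $H^3(G;\Z G)\cong\Z$ and $H^i(G;\Z G)=0$ for $i\neq 3$. Such a group is finitely generated and torsion free, and its finite index subgroups are again $PD(3)$ groups. It has a subgroup of index at most $2$ which is {\it orientable}, that is, for which there are natural isomorphisms $H^i(\,\cdot\,;M)\cong H_{3-i}(\,\cdot\,;M)$ for all modules $M$. Orientability passes to finite index subgroups. See \cite[Chapter VIII]{Br} and \cite{Hil2}.

We call a group {\it almost coherent} if all its finitely generated subgroups are $FP_2$. It satisfies the {\it Tits alternative} if every finitely generated subgroup is virtually solvable or contains a rank $2$ free group. A finitely generated torsion free group is {\it properly locally cyclic} if its finitely generated proper subgroups are all cyclic. Building on work of Hillman \cite{Hil1} and Shalen-Wagreich \cite{SW}, Boileau and Boyer proved the following.

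\begin{Theorem}[\cite{BB}]\label{th:main}
Let $G$ be an almost coherent $PD(3)$ group. Then $G$ satisfies the Tits alternative if and only if no finite index subgroup of $G$ is properly locally cyclic.
\end{Theorem}

A finite index subgroup of a $PD(3)$ group is finitely generated and not cyclic, so a properly locally cyclic $PD(3)$ group has no proper subgroup of finite index. Thus the theorem has the following consequence, also found in \cite{BB}.

\begin{cor}
If the profinite completion of an almost coherent $PD(3)$ group $G$ is infinite, then $G$ satisfies the Tits alternative. \qed
\end{cor}

Our purpose is to simplify the proof of Theorem \ref{th:main}. We keep the division of \cite{BB} into a study of finite quotients and a study of infinite index subgroups, and replace the main tool in each part.

For finite quotients, Boileau and Boyer bound the ranks of the Sylow subgroups. They then apply three theorems on groups of finite rank, due to Lubotzky-Mann \cite{LM}, Kov\'acs \cite{Kov} and Segal \cite{Seg}. The first of these rests on the Feit-Thompson odd order theorem. We treat $p$-groups first, where there is no solvability to prove. Duality then shows that, after passing to a finite index subgroup, the Sylow subgroups of all finite quotients are {\it cyclic}. A finite group with cyclic Sylow subgroups is metabelian, and this finishes the argument.

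For infinite index subgroups, they use the algebraic core theorem of Kapovich and Kleiner \cite{KK}, whose proof develops coarse Alexander duality. We use instead a short lemma about level sets of a function on a one-ended graph (Lemma \ref{lem:inject}), applied to two coefficient modules.

The proof shares with \cite{BB} the use of the torus theorem \cite{DS}, \cite{Bow}, which serves only to dispose of groups containing $\Z\oplus\Z$, and of classical theorems of Stallings, Strebel and Bieri-Strebel. In addition we quote Tits' theorem on linear groups, a theorem of Bass on traces, and the basic properties of $L^2$-Betti numbers. These results are stated where they are used, and earlier sources for the individual steps are indicated there.

The paper is organised as follows. Section \ref{sec:finite} gives a criterion for a $PD(3)$ group to have finite profinite completion (Theorem \ref{th:finite}). Section \ref{sec:infinite} lists the finitely generated subgroups of infinite index which contain no rank $2$ free group (Theorem \ref{th:small}). These two sections are independent, and are combined in \S\ref{sec:tits} to prove Theorem \ref{th:main}.

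\section{$PD(3)$ groups with finite profinite completion}\label{sec:finite}

As in \cite{BB}, write $\beta(G)=\dim_\Q H_1(G;\Q)$ and $\beta_p(G)=\dim_{\F_p}H_1(G;\F_p)$, and let $v\beta(G)$ be the supremum of $\beta(L)$ over the finite index subgroups $L$ of $G$.

\begin{Theorem}\label{th:finite}
Let $G$ be an orientable $PD(3)$ group such that

$(1)$ $G$ contains no rank $2$ free group;

$(2)$ $v\beta(G)=0$;

$(3)$ any two non-commuting elements of $G$ generate a finite index subgroup.

\noindent Then the profinite completion $\widehat G$ is finite.
\end{Theorem}

Throughout this section $G$ satisfies these hypotheses. They are inherited by finite index subgroups. By (2), each term of the derived series of a finite index subgroup has finite index in $G$. In particular, every virtually solvable quotient of $G$ is finite.

The main step is the case of $p$-groups.

\begin{prop}\label{prop:p}
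For each prime $p$, the finite $p$-group quotients of $G$ have bounded order.
\end{prop}

We need three lemmas. The first two are variants of \cite[Lemma 1.3 and Proposition 1.1]{SW}. The first is the only place in this section where duality enters.

\begin{lemma}\label{lem:five}
Let $L$ have finite index in $G$, and let $N$ be a normal subgroup of $L$ with $L/N\cong(\Z/p)^r$. Then $\dim_{\F_p}N/[L,N]N^p\geq r(r-1)/2$.
\end{lemma}

\begin{proof}
Consider the five-term exact sequence \cite{Sta1} with $\F_p$ coefficients,
$$H_2(L)\to H_2(L/N)\to N/[L,N]N^p\to H_1(L)\to H_1(L/N)\to 0.$$
By duality, $H_2(L)$ and $H_1(L)$ have the same dimension $b$. The spaces $H_2(L/N)$ and $H_1(L/N)$ have dimensions $r(r+1)/2$ and $r$. So the middle term has dimension at least $(r(r+1)/2-b)+(b-r)$.
\end{proof}

\begin{lemma}\label{lem:four}
If $L$ has finite index in $G$, then $\beta_p(L)\leq 4$.
\end{lemma}

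\begin{proof}
Suppose that $\beta_p(L)\geq5$. As $L$ is infinite with finite abelianisation, it contains non-commuting elements $x,y$. By (3), only finitely many subgroups contain $x$ and $y$, so we may take $L$ minimal among those with $\beta_p\geq5$. Set
$$L_1=[L,L]L^p,\qquad L_2=[L,L_1]L_1^p,\qquad D=\langle x,y\rangle L_1.$$
Then $D$ is a proper subgroup of $L$. The group $D/L_2$ is generated by the images of $x$ and $y$ together with the central elementary abelian subgroup $L_1/L_2$, which has rank at least $10$ by Lemma \ref{lem:five}. Killing the three elements $x^p$, $y^p$, $[x,y]$ of this subgroup leaves an elementary abelian quotient of $D$ of rank at least $7$. This contradicts the minimality of $L$.
\end{proof}

The next lemma, and its use together with a self-centralising abelian subgroup, follow the pattern of Segal's argument in \cite{Seg}.

\begin{lemma}\label{lem:linear}
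There is a finite index normal subgroup $K$ of $G$ which acts trivially on every $\Z G$-module whose underlying group is $(\Z/n)^d$ with $n\geq1$ and $d\leq4$.
\end{lemma}

\begin{proof}
Assemble all homomorphisms $G\to GL_4(\Z/n)$, for all $n\geq2$, into a single homomorphism $\rho:G\to GL_4(\Lambda)$, where $\Lambda$ is a product of rings $\Z/n$. It suffices to show that $\rho(G)$ is finite and take $K=\ker\rho$.

Since $G$ is finitely generated, $\rho(G)\subset GL_4(R)$ for some finitely generated subring $R$ of $\Lambda$. This ring is commutative and Noetherian, so its nilradical $I$ is nilpotent and is the intersection of finitely many prime ideals $\mathfrak p_i$. By Tits' theorem \cite{Ti}, a finitely generated linear group over a field is virtually solvable or contains a rank $2$ free group. Hence, by (1), the image of $G$ in each $GL_4(R/\mathfrak p_i)$ is virtually solvable, and so is its image in $GL_4(R/I)$. The kernel of $GL_4(R)\to GL_4(R/I)$ is nilpotent. Thus $\rho(G)$ is virtually solvable, and therefore finite.
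\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Let $P$ be a finite $p$-group quotient of $G$ and let $A$ be a maximal abelian normal subgroup of $P$. Then $A$ is its own centraliser in $P$ \cite[5.2.3]{Rob}. Applying Lemma \ref{lem:four} to the preimage of $A$ in $G$, we can write
$$A\cong\Z/p^{e_1}\oplus\dots\oplus\Z/p^{e_4},\qquad 0=e_0\leq e_1\leq\dots\leq e_4.$$
The subgroups $A_i=p^{e_i}A$ form a $G$-invariant chain from $A_0=A$ to $A_4=0$, with $A_{i-1}/A_i\cong(\Z/p^{e_i-e_{i-1}})^{5-i}$. The subgroup $K$ of Lemma \ref{lem:linear} acts trivially on these four factors. So it acts on $A$ through $1+J$, where $J$ consists of the endomorphisms taking each $A_{i-1}$ into $A_i$. Then $K'$ acts through $1+J^2$, and $K''$ through $1+J^4=\{1\}$. Hence the image of $K''$ in $P$ lies in $A$, and that of $K'''$ is trivial. Thus $|P|\leq[G:K''']<\infty$.
\end{proof}

It is known that a finite pro-$p$ completion of an orientable $PD(3)$ group is cyclic or generalised quaternion (see \cite{HK}), and \cite[\S3]{BB} uses the same phenomenon once $\widehat G$ is known to be finite. Here we use it, at all primes and all finite levels, to prove that $\widehat G$ is finite.

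\begin{proof}[Proof of Theorem \ref{th:finite}]
Call a finite index normal subgroup $M$ of $G$ {\it $p$-perfect} if $\beta_p(M)=0$. Every finite index normal subgroup $N$ contains a $p$-perfect one. Indeed, by Proposition \ref{prop:p}, $N$ has a smallest normal subgroup $M$ of $p$-power index. It is characteristic in $N$, and $M=[M,M]M^p$ by minimality.

If $M$ is $p$-perfect, Lemma \ref{lem:five} with $r=2$ shows that $G/M$ has no subgroup $(\Z/p)^2$. So its Sylow $p$-subgroups are cyclic or, when $p=2$, possibly generalised quaternion \cite[5.3.6]{Rob}. In particular, for odd $p$, every finite quotient of $G$ has cyclic Sylow $p$-subgroups.

If the same holds for $p=2$, set $G_1=G$. Otherwise choose a $2$-perfect $G_1$ such that $G/G_1$ has generalised quaternion Sylow $2$-subgroups. For any $2$-perfect $M\subset G_1$, a Sylow $2$-subgroup of $G/M$ maps onto one of $G/G_1$. This map is an isomorphism, because the proper quotients of a cyclic or generalised quaternion group are abelian or dihedral. Hence $[G_1:M]$ is odd.

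In either case, if $N\subset G_1$ is a finite index normal subgroup of $G$, then all Sylow subgroups of $G_1/N$ are cyclic. By the theorem of H\"older, Burnside and Zassenhaus \cite[10.1.10]{Rob}, such a group is metabelian. So every finite index subgroup of $G$ contains $G_1''$, which itself has finite index.
\end{proof}

\section{Subgroups of infinite index}\label{sec:infinite}

In this section $G$ is an arbitrary orientable $PD(3)$ group.

\begin{Theorem}\label{th:small}
Suppose that $G$ is almost coherent, and let $H$ be a finitely generated subgroup of infinite index which contains no rank $2$ free group. Then $H$ is trivial, $\Z$, $\Z\oplus\Z$ or the Klein bottle group.
\end{Theorem}

This theorem and Lemmas \ref{lem:bs} and \ref{lem:betti} below are known consequences of \cite{KK}. We derive them from the following observation.

\begin{lemma}\label{lem:inject}
Let $N\lhd H\leq G$, with $H/N$ infinite and $H_2(N;\Z)=0$. Let $V$ be a $\Z H$-module in which every non-zero element has stabiliser $N$. Then there is an injection $H_2(H;V)\to H^1(H;V)$ which commutes with the $\Z H$-endomorphisms of $V$.
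\end{lemma}

\begin{proof}
Let $C$ be the coinduced module of functions $f:G\to V$ with $f(hx)=hf(x)$ for $h\in H$, on which $G$ acts by $(gf)(x)=f(xg)$. The functions supported on finitely many cosets $Hx$ form the induced module $I\subset C$. Shapiro's lemma and duality give a natural map
$$H_2(H;V)\cong H_2(G;I)\cong H^1(G;I)\longrightarrow H^1(G;C)\cong H^1(H;V).$$
Its kernel is a quotient of $(C/I)^G$. So we must show that $f\in I$ whenever $f\in C$ and $gf-f\in I$ for all $g\in G$.

Let $\Gamma$ be the Schreier graph of $N\backslash G$ for a finite symmetric generating set of $G$. It is connected and locally finite, and $H/N$ acts freely on its vertices. Any set $X$ of vertices with finitely many boundary edges is finite or cofinite. For $g\mapsto g1_X-1_X$ is a cocycle with finitely supported values, and $H^1(G;\Z[N\backslash G])\cong H_2(N;\Z)=0$, so $1_X$ differs from a constant by a finitely supported function.

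Regard $f$ as a function on the vertices of $\Gamma$. Let $Y$ be the set of vertices having a neighbour at which $f$ takes a different value. By our assumption on $f$, the set $Y$ consists of finitely many $H$-orbits. For $v\neq0$, the level set $X_v=f^{-1}(v)$ meets each $H$-orbit at most once, since $v$ has stabiliser $N$. Hence $X_v\cap Y$ is finite, so $X_v$ has finitely many boundary edges. It is not cofinite, as the orbits are infinite. Thus $X_v$ is finite.

Since $\Gamma$ is connected, each non-empty $X_v$ with $v\neq0$ meets $Y$. As $hX_v=X_{hv}$, these sets fall into finitely many $H$-orbits. Their union is the support of $f$, so $f\in I$.
\end{proof}

\begin{lemma}\label{lem:bs}
If $g,t\in G$ satisfy $g\neq1$ and $tgt^{-1}=g^m$, then $m=\pm1$.
\end{lemma}

\begin{proof}
Suppose that $|m|\geq2$. The union $N=\bigcup_{j\geq0}t^{-j}\langle g\rangle t^j\cong\Z[1/m]$ is locally cyclic, so $H_2(N;\Z)=0$. The element $t$ acts on it as multiplication by $m$, so $H=\langle g,t\rangle$ is the semidirect product $N\rtimes\langle t\rangle$. Let $V=\Q$, with $N$ acting trivially and $t$ acting as $1/m$. Since $t-1$ is invertible on $V$, the Wang sequences give
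$$H_2(H;V)\cong(N\otimes V)^{\langle t\rangle},\qquad H^1(H;V)\cong\mathrm{Hom}(N,V)^{\langle t\rangle}.$$
Now $t$ acts trivially on $N\otimes V\cong\Q$, and as $m^{-2}\neq1$ on $\mathrm{Hom}(N,V)\cong\Q$. So $H_2(H;V)\neq0=H^1(H;V)$, contrary to Lemma \ref{lem:inject}.
\end{proof}

By Strebel's theorem \cite{Str}, a subgroup of infinite index in $G$ has cohomological dimension at most $2$. If it is $FP_2$, it is therefore of type $FP$. The comparison of ranks in the next proof goes back to the work of Eckmann and Linnell on $PD(2)$ groups \cite{EL}.

\begin{lemma}\label{lem:betti}
A non-trivial $FP_2$ subgroup $H$ of infinite index in $G$ has $\beta(H)\geq1$.
\end{lemma}

\begin{proof}
Let $\L H\subset\ell^2(H)$ be the von Neumann algebra of $H$. The von Neumann dimensions of $H_i(H;\L H)$ and $H^i(H;\L H)$ both equal the $L^2$-Betti number $b_i^{(2)}(H)$; see \cite[Chapter 6]{Lu} and \cite[\S2]{PT}. As $H$ is torsion free, it acts freely on the non-zero elements of $\ell^2(H)$. So Lemma \ref{lem:inject} applies with $N=1$ and $V=\L H$, and gives $b_2^{(2)}(H)\leq b_1^{(2)}(H)$. Also $b_0^{(2)}(H)=0$, since $H$ is infinite.

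Choose a resolution $0\to P\to(\Z H)^n\to\Z H\to\Z\to0$ with $P$ finitely generated and projective, and represent $P$ by an idempotent matrix $e$ over $\Z H$. For a conjugacy class $c$ of $H$, let $r(c)$ be the sum of the coefficients in $\mathrm{tr}(e)$ of the elements of $c$. The rank of $\Z\otimes_{\Z H}P$ is $\sum_c r(c)$, while the von Neumann dimension of $\L H\otimes_{\Z H}P$ is $r(1)$. Bass \cite[Theorem 8.1]{Ba} showed that if $r(c)\neq0$ and $g\in c$, then $g$ is conjugate to $g^m$ for some $m\geq2$. By Lemma \ref{lem:bs}, this forces $g=1$. So the rank and the dimension agree, and
$$1-\beta(H)+\dim_\Q H_2(H;\Q)=1-n+r(1)=b_2^{(2)}(H)-b_1^{(2)}(H)\leq0.\qedhere$$
\end{proof}

Bieri and Strebel \cite[Theorem A]{BiSt} proved that an epimorphism from an $FP_2$ group onto $\Z$ comes from an HNN splitting with finitely generated base. An HNN extension whose associated subgroups are both proper in the base contains a rank $2$ free group. This gives the following standard fact.

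\begin{prop}[\cite{BiSt}]\label{prop:hnn}
Let $H$ be an $FP_2$ group which contains no rank $2$ free group, and let $\pi:H\to\Z$ be an epimorphism. Then $H$ is an ascending HNN extension $\langle B,t: tbt^{-1}=\varphi(b),\ b\in B\rangle$, where $B$ is a finitely generated subgroup of $\ker\pi$ and $\pi(t)=\pm1$.
\end{prop}

The remaining step is due to Hillman \cite[Theorem 3]{Hil1} and uses an observation of Brown and Geoghegan \cite{BG}. We include the argument.

\begin{proof}[Proof of Theorem \ref{th:small}]
Assume that $H\neq1$. By Lemma \ref{lem:betti}, there is an epimorphism $\pi:H\to\Z$. Write $H$ as in Proposition \ref{prop:hnn}. By almost coherence, $H$ and $B$ are of type $FP$. In the Mayer-Vietoris sequence
$$H^{i-1}(B;\Z H)\to H^i(H;\Z H)\to H^i(B;\Z H)\xrightarrow{\ 1-\tau\ }H^i(B;\Z H),$$
the map $\tau$ is induced by $\varphi$ and by left multiplication by $t^{-1}$ on $\Z H$. The cohomology of $B$ commutes with direct sums, so the grading of $\Z H$ by $\pi$ makes $H^i(B;\Z H)$ a $\Z$-graded group. Since $\tau$ has degree $\pm1$, the map $1-\tau$ is injective.

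If $B$ had one end, then $H^j(B;\Z H)$ would vanish for $j\leq1$, and so $H^i(H;\Z H)$ would vanish for $i\leq2$. This is impossible for a group of type $FP$ and dimension at most $2$ \cite[VIII.6.7]{Br}. By Stallings' theorem \cite{Sta2}, a finitely generated torsion free group which is not one-ended is cyclic or a non-trivial free product. In the latter case it contains a rank $2$ free group. So $B$ is cyclic, and if $B=\langle g\rangle\neq1$ then $\varphi(g)=g^{\pm1}$ by Lemma \ref{lem:bs}.
\end{proof}

\section{The Tits alternative}\label{sec:tits}

We now prove Theorem \ref{th:main}. Suppose first that $G$ has a properly locally cyclic subgroup $H$ of finite index. Then $H$ contains no rank $2$ free group, since such a group has finitely generated proper subgroups which are not cyclic. As noted in the introduction, $H$ has no proper subgroup of finite index. Being finitely generated and non-trivial, it is therefore perfect and not virtually solvable. Hence the Tits alternative fails for $G$.

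For the converse we may replace $G$ by an orientable subgroup of finite index. It then suffices to prove the following.

\begin{prop}\label{prop:tits}
Let $G$ be an almost coherent orientable $PD(3)$ group, and let $H$ be a finitely generated subgroup which contains no rank $2$ free group. Then $H$ is virtually solvable, or some finite index subgroup of $G$ is properly locally cyclic.
\end{prop}

\begin{proof}
If $H$ has infinite index, it is metabelian by Theorem \ref{th:small}. So assume that it has finite index. It is then an almost coherent orientable $PD(3)$ group.

Suppose that some finite index subgroup $L$ of $H$ maps onto $\Z$. By Proposition \ref{prop:hnn}, the kernel is an increasing union of conjugates of a finitely generated group $B$. This group has infinite index in $G$, so it is metabelian by Theorem \ref{th:small}. Hence the kernel is metabelian and $L$ is solvable. We may therefore assume that $v\beta(H)=0$.

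We claim that $H$ does not contain $\Z\oplus\Z$. The torus theorem of Dunwoody-Swenson \cite{DS} and Bowditch \cite{Bow} states that an orientable $PD(3)$ group which contains $\Z\oplus\Z$ either is the fundamental group of a closed aspherical Seifert manifold, or splits non-trivially over $\Z\oplus\Z$. Such a Seifert manifold is finitely covered by a circle bundle over a closed orientable surface of positive genus. An HNN extension maps onto $\Z$. In a non-trivial amalgam with no rank $2$ free subgroup, the edge group has index $2$ in both factors, so the amalgam maps onto the infinite dihedral group. Each case contradicts $v\beta(H)=0$, which proves the claim.

By Theorem \ref{th:small}, every finitely generated subgroup of infinite index in $H$ is now cyclic. In particular, $H$ satisfies the hypotheses of Theorem \ref{th:finite}, and so has a smallest finite index subgroup $H_0$. Every finitely generated proper subgroup of $H_0$ has infinite index, and is therefore cyclic. Thus $H_0$ is properly locally cyclic and of finite index in $G$.
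\end{proof}

\end{document}
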